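\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cb}{\mathcal B}
\newcommand{\cg}{\mathcal G}
\newcommand{\ck}{\mathcal K}
\newcommand{\co}{\mathcal O}
\newcommand{\cq}{\mathcal Q}
\newcommand{\cz}{\mathcal Z}
\newcommand{\C}{\mathbb C}
\newcommand{\kk}{\mathbf k}
\newcommand{\rH}{\mathrm H}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fu}{\mathfrak u}
\newcommand{\tG}{\tilde G}
\newcommand{\tL}{\tilde L}
\newcommand{\tM}{\tilde M}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}
\def\le{\leqslant}
\def\ge{\geqslant}

\theoremstyle{plain}
\newtheorem*{th2}{Lemma 1.2}
\newtheorem*{th3}{Proposition 1.3}
\newtheorem*{th6}{Proposition 1.6}
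\newtheorem*{th7}{Proposition 1.7}
\newtheorem*{th9}{Lemma 1.9}
\newtheorem*{th10}{Lemma 1.10}
\newtheorem*{th11}{Theorem 1.11}
\newtheorem*{th13}{Lemma 1.13}
\newtheorem*{th14}{Theorem 1.14}
\newtheorem*{th15}{Corollary 1.15}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\title[Special classes and dimension estimates]{Special conjugacy classes and equality in Lusztig's dimension estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Lusztig's dimension estimates, in the refined form due to He \cite{H}, are equalities for special conjugacy classes, and that the varieties concerned are then equidimensional. Over $\C$, the version of this property for two classes characterizes the special unipotent classes. For non-special classes we find the exact dimension in good characteristic.
\end{abstract}
\maketitle

Until the end of Proposition 1.3, the ground field is $\C$ and $H$ is a connected reductive group. The main results are Theorems 1.11 and 1.14. Corollary 1.15 gives the comparison with \cite{H}.

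\subsection*{1.1} Let $\cb$ be the flag variety of $H$ and $n=\dim\cb$. Fix a nondegenerate invariant symmetric form on $\fh=\mathrm{Lie}\,H$ and let $\mu:T^*\cb\to\fh$ be the Springer map. Its fibre $\cb_x$ over a point $x$ of a nilpotent orbit $c$ has pure dimension $n-\frac12\dim c$ \cite{Sp1}. After a change of sign in the second factor, the Steinberg variety $Z=T^*\cb\times_{\fh}T^*\cb$ is the union of the conormal bundles of the $H$-orbits on $\cb\times\cb$.

We write $\rH_*$ for Borel--Moore homology with complex coefficients. For closed subvarieties $Z'\subset Z$ and $Y\subset T^*\cb$ there is a convolution
$$*:\rH_{4n}(Z')\times \rH_i(Y)\to \rH_i(Z'\circ Y),$$
see \cite[2.7]{CG}. It commutes with enlarging $Z'$ and $Y$, and with restriction over open subsets of $\fh$.

A constructible complex $\mathcal F$ on a smooth variety has a singular support $SS(\mathcal F)$ and a characteristic cycle $CC(\mathcal F)$. If nonempty, $SS(\mathcal F)$ is Lagrangian, hence of pure dimension \cite{KS1}. Special orbits enter through the following fact.

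(a) If $c$ is a special nilpotent orbit, there is an $H$-equivariant perverse sheaf $\ck$ on $\cb\times\cb$ such that $SS(\ck)\subset Z$ has image $\bar c$ in $\fh$.

Indeed, by \cite{BV}, $\bar c$ is the associated variety of a primitive ideal $I\subset U(\fh)$ with trivial central character. The bimodule $U(\fh)/I$ localizes to an equivariant regular holonomic $\mathcal D$-module on $\cb\times\cb$ whose characteristic variety maps onto $\bar c$ \cite[1.9 and \S4]{BB}. Take for $\ck$ its de Rham complex. The multiplicities of $CC(\ck)$ all have the same sign, which we take to be positive.

\begin{th2} Let $\ck$ and $\cg$ be constructible complexes on $\cb\times\cb$ and $\cb$, with $SS(\ck)\subset Z$. Let $\ck\circ\cg$ be their convolution and let $f\in \rH^j(\cb)$. Then $SS(\ck\circ\cg)\subset SS(\ck)\circ SS(\cg)$, and the class
$$CC(\ck)*\bigl(f\cap CC(\cg)\bigr)\in \rH_*\bigl(SS(\ck)\circ SS(\cg)\bigr)$$
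lies in the image of $\rH_*(SS(\ck\circ\cg))$.
\end{th2}

The inclusion is the usual estimate \cite[5.4]{KS1}. It applies because both projections $Z\to T^*\cb$ are proper.

For the second assertion we recall results of Kashiwara and Schapira \cite{KS2}. A trace kernel on a real manifold $M$ is a complex $K$ on $M\times M$ with morphisms $\C_\Delta\to K\to\omega_\Delta$, where $\Delta$ is the diagonal and $\omega$ the dualizing complex. It has a microlocal Euler class in $\rH^0_\Lambda(T^*M,\pi^{-1}\omega_M)$, where $\pi:T^*M\to M$ is the projection and $\Lambda=SS(K)\cap T^*_\Delta(M\times M)$. For $K=\mathcal F\boxtimes\mathbb D\mathcal F$ this class is $CC(\mathcal F)$.

Consider trace kernels on $M_1\times M_2$ and $M_2\times M_3$ whose singular supports compose properly. By \cite[Theorem 6.3]{KS2}, their composition, twisted by $\omega_{M_2}^{-1}$, is a trace kernel on $M_1\times M_3$. Its class is the composition of the two classes, the equality holding with supports in the composition of the singular supports. By \cite[4.6, 4.7]{KS2}, classes are composed by cup product and integration over $T^*M_2$. Up to sign this is convolution.

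Take $M_1=M_2=\cb$ and $M_3=\mathbb R^j$, so that $\omega_{M_3}=\C[j]$. The first kernel is $\ck\boxtimes\mathbb D\ck$. The second is $(\cg\boxtimes\mathbb D\cg)\boxtimes\C_{\Delta_{M_3}}$, with its second structure morphism followed by $f:\omega_\cb\to\omega_\cb[j]$. As $T^*M_3$ is contractible, we have for closed conic $\Lambda\subset T^*\cb$
$$\rH^0_{\Lambda\times T^*M_3}\bigl(T^*(\cb\times M_3),\pi^{-1}\omega\bigr)=\rH^j_\Lambda(T^*\cb,\pi^{-1}\omega_\cb)=\rH_{2n-j}(\Lambda).$$
Under this identification the class of the second kernel is $f\cap CC(\cg)$. The composed kernel is a shift of $(\ck\circ\cg)\boxtimes(\mathbb D\ck\circ\mathbb D\cg)\boxtimes\C_{\Delta_{M_3}}$. So its class comes from a class with support in $SS(\ck\circ\cg)\times T^*M_3$. \qed

\begin{th3} Let $R$ be a closed connected subgroup of $H$ with finitely many orbits on $\cb$, and $\fr$ its Lie algebra. If $c$ is a special nilpotent orbit, then every irreducible component of $c\cap\fr^\perp$ has dimension $\frac12\dim c$.
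\end{th3}

Let $\Gamma$ be a component. Put $b=n-\frac12\dim c$ and $m=\dim\Gamma+b$. The variety $Y=\mu^{-1}(\fr^\perp)$ is the union of the conormal bundles $T^*_O\cb$ of the $R$-orbits $O$. Hence $m\le n$. We assume $m<n$ and derive a contradiction.

Let $x$ be a smooth point of $\Gamma$ lying on no other component. Let $\Sigma$ be a small transversal slice to $c$ at $x$. The action of $H$ identifies a small analytic neighbourhood $\Omega$ of $x$ in $\fh$ with $\Omega_1\times\Sigma$, where $\Omega_1=\Omega\cap\bar c\subset c$. It also identifies $\mu^{-1}(\Omega)$ with $\Omega_1\times\tilde\Sigma$, where $\tilde\Sigma=\mu^{-1}(\Sigma)$ is smooth of dimension $2b$. Put $Y'=\mu^{-1}(\bar c\cap\fr^\perp)$. For small $\Omega$,
$$Y'\cap\mu^{-1}(\Omega)=(\Gamma\cap\Omega_1)\times\cb_x,$$
which has dimension $m$. Choose $\ck$ as in 1.1(a). Then $SS(\ck)\circ Y\subset Y'$. Let
$$\Phi:\rH_{2m}(Y)\to \rH_{2m}\bigl((\Gamma\cap\Omega_1)\times\cb_x\bigr)$$
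be convolution with $CC(\ck)$ followed by restriction over $\Omega$.

We first find an $m$-cycle $\eta$ on $Y$ with $R$-stable components such that $\Phi(\eta)\ne0$. Let $X_i$ be the components of $\cb_x$. Over $\Omega$, the cycle $CC(\ck)$ is the product of the diagonal of $\Omega_1$ with a $Z_H(x)$-invariant cycle
$$\xi=\sum a_{ij}[X_i\times X_j],\qquad a_{ij}\ge0,\quad \xi\ne0.$$
For $v\in \rH_{2b}(\cb_x)$ we have $\xi*v=\sum a_{ij}\langle X_j,v\rangle[X_i]$, where $\langle\,,\rangle$ is the intersection form of $\tilde\Sigma$. This form is nondegenerate because $\mu$ is semismall \cite[\S3]{dCM}. It is $Z_H(x)$-invariant, so it remains nondegenerate on the invariants. The cycle $v_0=\sum a_{ij}[X_j]$ is invariant and nonzero. Choose an invariant $v$ with $\langle v_0,v\rangle\ne0$. The sum of the coefficients of $\xi*v$ is $\langle v_0,v\rangle$, so $\xi*v\neq0$.

Being invariant, $v$ extends to an $H$-invariant cycle on the bundle $\mu^{-1}(c)\to c$. Let $\eta$ be the closure of its restriction over $\Gamma$. The components of $\eta$ are $R$-stable because $R$ is connected, and
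$$\Phi(\eta)=\pm[\Gamma\cap\Omega_1]\times(\xi*v)\ne0.$$

Now we show that $\Phi(\eta)=0$. The class $\eta$ lifts to the equivariant homology $\rH^R_*(Y)$. Let $B$ be a Borel subgroup in an orbit $O$. The group $R\cap B$ is an extension of a subgroup of the torus $B/[B,B]$ by a unipotent group. Hence the map
$$\rH^*_H(\cb)=\rH^*_B(\mathrm{pt})\to \rH^*_{R\cap B}(\mathrm{pt})=\rH^*_R(O)$$
is onto. So $\rH^R_*(T^*_O\cb)$ is generated over $\rH^*_H(\cb)$ by the fundamental class. By the long exact sequences and induction on the orbits, $\rH^R_*(Y)$ is generated by the classes $[\overline{T^*_O\cb}]$.

Let $\cg_O$ be the constant sheaf on $O$ extended by zero. The cycles $CC(\cg_O)$ and $[\overline{T^*_O\cb}]$ are related by a triangular matrix with diagonal entries $\pm1$. Forgetting equivariance, we get
$$\eta=\sum_O f_O\cap CC(\cg_O)\quad\text{in }\rH_{2m}(Y),\qquad f_O\in \rH^{2n-2m}(\cb).$$
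By Lemma 1.2, $CC(\ck)*\eta$ is a sum of classes coming from the subvarieties $SS(\ck\circ\cg_O)$ of $Y'$. Each of these is empty or of pure dimension $n>m$, so it does not meet $\mu^{-1}(\Omega)$. Thus $\Phi(\eta)=0$. \qed

\begin{rmk} For every nilpotent orbit $c$, the variety $c\cap\fr^\perp$ is known to be isotropic \cite[Theorem 3.8]{LiW}. The proposition says that it is Lagrangian when $c$ is special. The use of characteristic varieties to study such intersections goes back to \cite{BB}. The additional ingredient here is Lemma 1.2 with $j>0$, which gives control of cycles of less than middle dimension.
\end{rmk}

\subsection*{1.4} In the rest of the paper $G$ is a connected reductive group over an algebraically closed field $\kk$ of characteristic $p\ge0$. Let $P,Q$ be parabolic subgroups with unipotent radicals $U_P,U_Q$. Let $T\subset P\cap Q$ be a maximal torus, $L,M$ the Levi subgroups of $P,Q$ containing $T$, and $K=L\cap M$. The Weyl groups are $W_L,W_M,W_K$. Counting roots gives
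\[\tag{a}\dim(P\cap Q)=\dim(U_P\cap U_Q)+\tfrac12(\dim L+\dim M).\]

For an $L$-conjugacy class $c$ put $z(c)=\dim L-\dim c$, and similarly for other groups. Until Theorem 1.11, $c\subset L$ and $d\subset M$ are unipotent classes. Set
$$X(c,d)=cU_P\cap dU_Q,\qquad N(c,d)=\dim(P\cap Q)-\tfrac12\bigl(z(c)+z(d)\bigr).$$
By (a), $N(c,d)=\dim(U_P\cap U_Q)+\frac12(\dim c+\dim d)$. The \emph{defect} of an irreducible component $\Gamma$ of $X(c,d)$ is $N(c,d)-\dim\Gamma$.

Let $\rho_c$ be the Springer representation of $W_L$ attached to $c$ and the constant local system, normalized so that $\rho_{\{1\}}=\sgn$. Let $x$ lie in a unipotent class $e$ of $K$. We quote from \cite[1.2 and 8.3]{L1}:

(b) We have $\dim\bigl(c\cap x(L\cap U_Q)\bigr)\le\frac12(\dim c-\dim e)$. An irreducible representation $\phi$ of $Z_K(x)/Z_K(x)^0$ occurs with multiplicity $\dim\Hom_{W_K}(\rho_{x,\phi},\rho_c)$ in the permutation representation on the components that attain this bound.

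Here $\rho_{x,\phi}$ is the Springer representation attached to $(x,\phi)$, or $0$ if there is none. The fibre over $x$ of the projection $X(c,d)\to K$ is isomorphic to
$$\bigl(c\cap x(L\cap U_Q)\bigr)\times\bigl(d\cap x(M\cap U_P)\bigr)\times(U_P\cap U_Q).$$
Applying (b) to the first two factors and summing over $e$, we obtain:

(c) All defects are $\ge0$, and exactly $\dim\Hom_{W_K}(\rho_c,\rho_d)$ components have defect $0$.

When $P=G$ and $u\in c$, put $\cq^d_u=\{gQ\in G/Q;\ g^{-1}ug\in dU_Q\}$. The varieties $c\cap dU_Q$ and $\cq^d_u$ are the quotients of $\{g\in G;\ g^{-1}ug\in dU_Q\}$ by $Z_G(u)$ and by $Q$. Hence:

(d) The dimensions of the components of $\cq^d_u$ are the numbers $\frac12(z(c)-z(d))-\delta$, where $\delta$ runs over the defects of $c\cap dU_Q$.

\subsection*{1.5} Take the weighted Dynkin diagram of a nilpotent orbit for the complex group with the root datum of $L$. It determines a $W_L$-orbit $\Xi$ of cocharacters of $T$. For $\lambda\in\Xi$ and a root $\alpha$ of $G$, put $a_\lambda(\alpha)=\langle\alpha,\lambda\rangle$ if $\alpha$ is a root of $L$. Put $a_\lambda(\alpha)=+\infty$ if $\alpha$ is a root of $U_P$, and $a_\lambda(\alpha)=-\infty$ otherwise.

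The roots with $a_\lambda\ge0$ define a parabolic subgroup $P_\lambda\subset P$, with Levi subgroup $L_\lambda\supset T$. Those with $a_\lambda\ge2$ define a normal unipotent subgroup $V_\lambda$ of $P_\lambda$. The sum $\fl_2$ of the root spaces with $a_\lambda=2$ is a quotient of $V_\lambda$.

By the theorem of Clarke and Premet on Lusztig's unipotent pieces \cite{CP}, the dense class $c$ in the piece attached to the diagram has the following properties.

(a) The conjugation map $P\times_{P_\lambda}V_\lambda\to P$ has image $\bar cU_P$ and is bijective over $cU_P$. Thus $z(c)=\dim L_\lambda+\epsilon(c)$, where $\epsilon(c)$ is the number of roots with $a_\lambda=1$.

(b) If $p$ is $0$ or good for $L$, every unipotent class arises in this way, and $V_\lambda\cap cU_P$ is the inverse image of the dense $L_\lambda$-orbit in $\fl_2$.

We call these classes \emph{Dynkin classes} and write $\Xi=\Xi(c)$. A Dynkin class is \emph{special} if its diagram is that of a special orbit. In good characteristic this is the usual notion.

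For a Dynkin class $d$ of $M$ and $\nu\in\Xi(d)$, define $b_\nu,Q_\nu,M_\nu,V'_\nu$ in the same way. Set
$$\delta(\lambda,\nu)=\#\{\alpha;\ \min(a_\lambda(\alpha),b_\nu(\alpha))=1\}-\tfrac12\bigl(\epsilon(c)+\epsilon(d)\bigr).$$
Call $(\lambda,\nu)$ \emph{admissible} if $V_\lambda\cap V'_\nu$ meets both $cU_P$ and $dU_Q$. In the symmetric algebra of the rational character space of $T$, let $I_\lambda$ be the ideal generated by the homogeneous invariants of positive degree of $W_{L_\lambda}$. Define $I'_\nu$ likewise from $W_{M_\nu}$.

\begin{th6} Let $c,d$ be Dynkin classes.

(1) $X(c,d)$ is a disjoint union of irreducible locally closed subvarieties indexed by the $W_K$-orbits of admissible pairs $(\lambda,\nu)$, of dimensions $N(c,d)-\delta(\lambda,\nu)$. In particular, every defect is at most $\frac12(\epsilon(c)+\epsilon(d))$.

(2) If $p$ is $0$ or good for $L$ and $M$, then $(\lambda,\nu)$ is admissible if and only if
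$$\prod_{a_\lambda(\alpha)=2>b_\nu(\alpha)}\alpha\ \notin I_\lambda\qquad\text{and}\qquad\prod_{b_\nu(\alpha)=2>a_\lambda(\alpha)}\alpha\ \notin I'_\nu .$$
\end{th6}

Let $\hat X$ be the fibre product over $G$ of $P\times_{P_\lambda}V_\lambda$ and $Q\times_{Q_\nu}V'_\nu$. It does not depend on the choice of $\lambda,\nu$. The map $\hat X\to G$ is proper. By 1.5(a) it restricts to a homeomorphism from an open subset $\hat X^\circ$ onto $X(c,d)$.

View $P/P_\lambda\times Q/Q_\nu$ as a variety of pairs of parabolic subgroups. The members of a pair have a common maximal torus, which is $(P\cap Q)$-conjugate to $T$. So the $(P\cap Q)$-orbits are indexed by the $W_K$-orbits on $\Xi(c)\times\Xi(d)$. The part of $\hat X$ over the orbit of $(\lambda,\nu)$ is the bijective image of
\[\tag{$*$}(P\cap Q)\times_{P_\lambda\cap Q_\nu}(V_\lambda\cap V'_\nu).\]
The group $V_\lambda\cap V'_\nu$ is the product of the root subgroups with $\min(a_\lambda,b_\nu)\ge2$. Hence $(*)$ is irreducible, and it meets $\hat X^\circ$ exactly when $(\lambda,\nu)$ is admissible. By 1.4(a) applied to $P_\lambda,Q_\nu$, its dimension is
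$$\dim(P\cap Q)-\tfrac12(\dim L_\lambda+\dim M_\nu)-\#\{\alpha;\ \min(a_\lambda(\alpha),b_\nu(\alpha))=1\}.$$
By 1.5(a) this is $N(c,d)-\delta(\lambda,\nu)$. The last term counts at most $\epsilon(c)+\epsilon(d)$ roots. This proves (1).

Let $E$ be the image of $V_\lambda\cap V'_\nu$ in $\fl_2$. It is stable under the parabolic subgroup $L_\lambda\cap Q_\nu$ of $L_\lambda$, hence under a Borel subgroup $B_\lambda\supset T$ of $L_\lambda$. Elements of $\fl_2$ give sections of the bundle on $L_\lambda/B_\lambda$ with fibre $\fl_2/E$. By 1.5(b), $V_\lambda\cap V'_\nu$ meets $cU_P$ if and only if a general such section has a zero.

If it has none, the top Chern class vanishes. If it has one, then $L_\lambda\times_{B_\lambda}E\to\fl_2$ is dominant and the zero scheme has the expected codimension. The top Chern class is then a nonzero effective cycle on a projective variety, so it is nonzero. In Borel's presentation of the rational Chow ring, this class is, up to sign, the first product in (2) modulo $I_\lambda$. The second condition is symmetric. \qed

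\begin{th7} If $c$ and $d$ are special, then every irreducible component of $X(c,d)$ has dimension $N(c,d)$. The number of components is $\dim\Hom_{W_K}(\rho_c,\rho_d)$.
\end{th7}

By 1.4(c) it suffices to prove the first assertion. Suppose that $\kk=\C$, and pass to Lie algebras by the exponential map. Let $H=L\times M$ and let $R$ be the image of $P\cap Q$ in $H$. The $R$-orbits on the flag variety of $H$ inject into the set of $G$-orbits on pairs of Borel subgroups of $G$, so they are finite in number.

Let $\kappa$ be a nondegenerate invariant form on $\fg$, and give $\fh=\fl\oplus\fm$ the form $\kappa\oplus(-\kappa)$. Then $\fr$ is isotropic. It has half dimension by 1.4(a), so $\fr^\perp=\fr$. The variety $X(c,d)$ is the inverse image of $(c\times d)\cap\fr$ under the linear surjection $\fp\cap\fq\to\fr$, whose kernel is $\fu_P\cap\fu_Q$. Since $c\times d$ is special, Proposition 1.3 gives the result. It then holds over every $\kk$ of characteristic $0$.

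Now let $p>0$ and let $\co$ be the ring of Witt vectors of $\kk$. Using the split group with the root datum of $G$, the definition of $\hat X$ gives an $\co$-scheme $\hat X_\co$ of finite type. Let $c_0,d_0$ be the classes in characteristic $0$ with the same diagrams as $c,d$. By 1.5(a), $z(c_0)=z(c)$ and $z(d_0)=z(d)$.

Let $y\in\hat X^\circ(\kk)$. By $(*)$ it is given by an element of $P\cap Q$ and an element of some $V_\lambda\cap V'_\nu$. Both are products of elements of $T$ and of root subgroups. So $y$ lifts to an $\co$-point of $\hat X_\co$, with generic point $y_0$. The image of $y_0$ in $L$ lies in $\bar c_0$. By semicontinuity its centralizer has dimension at most $z(c)=z(c_0)$, so this image lies in $c_0$. Likewise the image in $M$ lies in $d_0$.

By the case of characteristic $0$, the point $y_0$ lies on a component of the generic fibre of dimension $N(c,d)$. The closure of this component is integral and flat over $\co$. Its special fibre therefore has pure dimension $N(c,d)$, and it contains $y$. So $\hat X^\circ$ has dimension at least $N(c,d)$ at every point. The opposite inequality is 1.4(c). \qed

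\begin{rmk} (1) Take $P=G$ and $d=\{1\}$. By 1.4(d), every nonempty Spaltenstein variety $\cq^{\{1\}}_u$ of a special unipotent element $u$ has pure dimension $\frac12(\dim Z_G(u)-\dim M)$, in all types and characteristics.

Equidimensionality was known for Borel subgroups and in type $A$, and Spaltenstein found that it fails for the non-special class $(3,2,2,1)$ of $SO_8$; see \cite[II.11.6]{Sp1}. For complex classical groups, Y.~Li \cite{LiY} proved it when all Jordan blocks have the same parity, and X.~Wen and Y.~Wen \cite{WW} proved it for the parabolic subgroups that they call pseudo-polarizations. The arXiv version of \cite{LiY} also considers partitions without consecutive parts. For these the dimension formula can fail: for $(4,1,1)$ in $Sp_6$ and $M=GL_1^2\times Sp_2$, the variety is a point while the formula gives $1$.

(2) Components of defect $0$ are governed by 1.4(c), which goes back to Springer and to Borho and MacPherson \cite{BM}. See \cite{Ke,Sp2} for earlier work on these multiplicities for special representations. The new point in Proposition 1.7 is that there are no other components. The decomposition in Proposition 1.6 is modelled on that of Springer fibres in \cite{DLP}.
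\end{rmk}

\subsection*{1.8} We turn to the converse. Until the end of Theorem 1.11 we take $\kk=\C$ and $P=G$, and identify unipotent classes with nilpotent orbits. Call an orbit $c\subset\fg$ \emph{pure} if, for every parabolic subgroup $Q$ and every special orbit $d$ of its Levi subalgebra $\fm$, all components of $c\cap(d+\fu_Q)$ have dimension $\frac12(\dim c+\dim d)$.

\begin{th9} Let $e$ be an $M$-orbit which is open in $\bar c\cap\fm$, and assume that $c$ meets $e+\fu_Q$. If $c$ is pure, then so is $e$. This applies to every $M$-orbit $e\subset c\cap\fm$.
\end{th9}

Let $Q_1\subset Q$ be a parabolic subgroup and $d_1$ a special orbit of a Levi subalgebra of $\fq_1\cap\fm$. Let $\Gamma$ be a component of $e\cap(d_1+\fu_{Q_1}\cap\fm)$, and let $\Gamma^\circ$ be the set of its points lying on no other component. The projection $\fq\to\fm$ maps $c\cap\fq$ into $\bar c\cap\fm$, and the image contains $e$. So the inverse image of $\Gamma^\circ$ in $c\cap(d_1+\fu_{Q_1})$ is open and nonempty. By 1.4(b) its dimension is at most $\dim\Gamma+\frac12(\dim c-\dim e)$. Purity of $c$ gives $\dim\Gamma\ge\frac12(\dim e+\dim d_1)$, as required.

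For the last assertion, note that $[\fg,x]\cap\fm=[\fm,x]$ for $x\in\fm$. Hence every $M$-orbit in $c\cap\fm$ is open in $c\cap\fm$, which is open in $\bar c\cap\fm$. \qed

\begin{th10} Let $x\in c\cap\fq$, let $\bar x$ be its image in $\fm$, and assume that the orbit $d$ of $\bar x$ is special. Let $A\subset Z_M(x)$ be isomorphic to $SL_2$ or $PGL_2$. Let $G',M'$ be the centralizers in $G,M$ of a maximal torus of $A$. If
$$z(c)=z(d)+2\qquad\text{and}\qquad\dim Z_{G'}(x)\le\dim Z_{M'}(\bar x),$$
then $c$ is not pure.
\end{th10}

Suppose that $c$ is pure. By 1.4(d), a component of $\cq^d_x$ through the base point $Q$ is a curve $C$. The group $A$ stabilizes $C$ and fixes $Q$. A one-dimensional $A$-orbit is complete, so it would be the whole of $C$. Hence $A$ fixes $C$ pointwise, and $C\subset G'/(Q\cap G')$.

The $M'$-orbits in $d\cap\mathrm{Lie}\,M'$ are open and closed in it. So $C$ lies in the analogue of $\cq^d_x$ for $G'$ and the $M'$-orbit of $\bar x$. By 1.4(c),(d) that variety has dimension at most $\frac12(\dim Z_{G'}(x)-\dim Z_{M'}(\bar x))\le0$, a contradiction. \qed

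\begin{th11} A unipotent class of a complex connected reductive group is pure if and only if it is special.
\end{th11}

Special classes are pure by Proposition 1.7. Let $c$ be non-special. We show by induction on $\dim G$ that it is not pure. If the component of $c$ in one simple factor is not pure, then neither is $c$, as one sees by taking Borel subgroups in the other factors. So we may assume that $G$ is simple. By Lemma 1.9 we may also assume:

(a) $c$ meets no proper Levi subalgebra in a non-special orbit.

In type $A$ all orbits are special. Let $G=SO(V)$ or $Sp(V)$. An orthogonal partition is non-special exactly when some even part $j$ has an odd number of odd parts below it. A symplectic partition is non-special exactly when some odd part $j$ has an odd number of even parts above it \cite[6.3]{CM}. Deleting two equal parts amounts to passing to a Levi subalgebra. So by (a) the Jordan type of $x\in c$ consists of $j,j$ and distinct parts of the other parity. Let $A=Sp_2\subset Z_G(x)$ act on the multiplicity space of $j$.

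In the orthogonal case let $t=j$ and let $t'$ be the next smaller part. In the symplectic case let $t'=j$ and let $t$ be the next larger part. In both cases $t$ is even and $t'$ is odd. Put $2k=t-t'+1$ and
$$F=\ker x^k\cap\mathrm{im}\,x^{t-k}.$$
Let $s$ be the number of parts $\ge t$. The subspace $F$ is isotropic, and $x$ has type $(k^s)$ on it. The type of $x$ on $F^\perp/F$ is obtained by subtracting $2k$ from each part $\ge t$. This moves $t$ to $t'-1$, keeps the larger parts $\ge t'$, and changes the parity in the criterion above. So the new type is special.

Let $Q$ be the stabilizer of $F$, with a Levi subgroup $M\supset A$. Let $m,m'$ be the multiplicities of $t,t'$. Centralizers have dimension $\frac12(\sum_i c_i^2\pm r)$, where the $c_i$ are the column lengths and $r$ is the number of odd parts. In passing from $V$ to $F^\perp/F$, the number $r$ is unchanged. The $2k+1$ columns of lengths $s+m',s,\dots,s,s-m$ are replaced by one column of length $s-m+m'$. So the dimension of the centralizer drops by $ks^2+mm'$. The centralizer in $GL(F)$ has dimension $ks^2$. Hence $z(c)-z(d)=mm'=2$.

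Here $G'$ is the product of $GL_j$ and the classical group of the sum of the blocks of size $\ne j$. In the second factor the same computation gives a difference $mm'=0$. In $GL_j$ the element $x$ is regular, so its centralizer has the least possible dimension. Thus Lemma 1.10 applies.

Let $G$ be exceptional. We use the standard tables of orbits, centralizers, Richardson orbits and Springer representations \cite[Chapter 13]{Ca}, \cite{CM}, \cite{Sp1}, with the labels of \cite{Ca}. There are $2,5,4,10,24$ non-special orbits in $G_2,F_4,E_6,E_7,E_8$. Assumption (a) excludes the following.

In $F_4$, the orbits $A_1$ and $B_2$ come from $(2,1^4)$ and $(4,1^2)$ in $C_3$. In $E_6$, the orbits $3A_1$ and $A_3+A_1$ come from $(3,2^2,1^3)$ and $(5,2^2,1)$ in $D_5$.

In $E_7$, four orbits come from $E_6$. The orbits $4A_1$ and $D_4+A_1$ come from $(3,2^4,1)$ and $(7,2^2,1)$ in $D_6$. The orbit $A_3+2A_1$ comes from $D_5+A_1$, with $(5,2^2,1)$ in the first factor.

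In $E_8$, ten orbits come from $E_7$. The orbits $A_2+3A_1$, $2A_3$ and $D_5+A_1$ come from $(3^3,2^2,1)$, $(5,4^2,1)$ and $(9,2^2,1)$ in $D_7$. The orbits $2A_2+2A_1$ and $A_3+A_2+A_1$ come from $E_6+A_1$ and $D_5+A_2$, with $2A_2+A_1$ and $(5,2^2,1)$ in the first factor.

Nineteen orbits remain. Ten of them are listed below, with weighted diagrams in Bourbaki's numbering.
$$\begin{array}{c|c|c|c|c|c}
G&c&\text{diagram}&J&z(c)&z(d)\\ \hline
G_2&\tilde A_1&10&2&6&4\\
F_4&C_3(a_1)&1010&1,2,4&14&12\\
E_6&A_5&211012&2,4&14&12\\
E_7&D_6&2110122&2,4&15&13\\
E_7&D_6(a_2)&0110102&1,3,4,6&23&21\\
E_8&E_7&21101222&2,4&16&14\\
E_8&E_7(a_2)&01101022&1,3,4,6&24&22\\
E_8&D_7&21101101&2,4,7,8&22&20\\
E_8&A_7&10010110&2,3,4,5,7,8&30&28\\
E_8&E_7(a_5)&00010100&1,2,3,4,5,7,8&42&40
\end{array}$$
Let $\fg=\bigoplus\fg_i$ be the grading given by the diagram, and take $x\in c\cap\fg_2$. In each case the reductive centralizer $A$ of $x$, taken connected and in degree $0$, has type $A_1$. Let $Q$ be the standard parabolic subgroup of type $J$. As $J$ contains all nodes with label $0$, we have $\fg_0\subset\fm$ and $A\subset M$.

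The element $\bar x$ lies in the dense orbit in $\fm_2$. In the first eight rows $\fm_2=0$, so $d=0$. In the last two rows $d$ is the minimal orbit of the factor $D_4$, respectively $D_5$. So $d$ is special, and $z(d)$ is as listed. The element $x$ is distinguished in $G'$, hence even there. Therefore $\dim Z_{G'}(x)=\dim\fg'_0$. Also $[\fm'_{\ge0},\bar x]\subset\fm'_{\ge2}$ and $\fm'_0=\fg'_0$, so $\dim Z_{M'}(\bar x)\ge\dim\fg'_0$. Lemma 1.10 applies.

For eight further orbits we give $Q$ such that $c$ lies in the closure of the Richardson orbit of $Q$, while $\rho_c|_{W_M}$ does not contain $\sgn$. Then $c\cap\fu_Q$ is nonempty, and by 1.4(c) all its components have positive defect.

For $A_1$ in $G_2$, $\rho_c$ is a linear character which is trivial on one simple reflection. Take $W_M$ generated by that reflection. For $A_2+\tilde A_1$ in $F_4$, $\rho_c$ is the reflection representation twisted by a linear character which is trivial on one of the two standard parabolic subgroups of type $A_2$. Take that subgroup for $W_M$. The closure of the Richardson orbit contains $G_2(a_1)$, respectively $F_4(a_3)$, and hence $c$.

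In the other six cases $\rho_c\otimes\sgn=\rho_{c^*}$ for an orbit $c^*$. Let $c_M$ be the $G$-orbit of a regular nilpotent element of $\fm$. The last column gives $\dim c^*$ and $\dim c_M$.
{\small
$$\begin{array}{c|c|c|c|c|c|c}
G&c&\rho_c&c^*&M&\text{Richardson}&\dim\\ \hline
F_4&\tilde A_2+A_1&\phi'_{6,6}&c&B_2&F_4(a_3)&36,\,36\\
E_6&2A_2+A_1&\phi_{10,9}&c&A_3+A_1&D_4(a_1)&54,\,56\\
E_7&A_5+A_1&\phi_{70,9}&2A_2+A_1&(A_3+A_1)'&E_7(a_5)&90,\,92\\
E_8&E_6+A_1&\phi_{448,9}&2A_2+A_1&A_3+A_1&E_8(b_5)&162,\,164\\
E_8&D_5(a_1)+A_2&\phi_{1344,19}&c&A_5+A_1&E_8(a_7)&202,\,202\\
E_8&A_4+A_3&\phi_{420,20}&c&A_5+A_1&E_8(a_7)&200,\,202
\end{array}$$}
In each row $c$ lies in the special piece of the Richardson orbit. If $\rho_c|_{W_M}$ contained $\sgn$, then $\rho_{c^*}|_{W_M}$ would contain the trivial representation. By 1.4(c), $c^*$ would meet $d+\fu_Q$ with $d$ regular, and so $c_M\subset\overline{c^*}$. This is impossible, since $c_M\ne c^*$ and $\dim c_M\ge\dim c^*$.

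The last orbit is $c=E_6(a_3)+A_1$ in $E_8$, of dimension $204$. Let $\theta$ be the highest root, $Q$ the standard parabolic subgroup of type $E_7$, and $e\subset\fm$ the non-special orbit $A_5+A_1$. Take $y\in e$ regular in the Levi subalgebra with simple roots $2,4,5,6,7$ and $1$.

Inside $E_7$, this $A_5$ is orthogonal to a subsystem $A_2$ containing $\alpha_1$. Together with $\theta$ it forms a subsystem $A_5+A_1$ of the $E_6$ orthogonal to this $A_2$. A regular nilpotent element of that subsystem has type $E_6(a_3)$. Hence $y+x_\theta\in c$ for a root vector $x_\theta$, and $c$ meets $e+\fu_Q$.

The orbit $c$ does not meet $\fm$, since its Bala--Carter Levi subgroup has type $E_6+A_1$. The orbit $G\cdot y$ has dimension $202$, so it is open in $\bar c\setminus c$. Thus $e$ is open in $\bar c\cap\fm$, and Lemma 1.9 applies. \qed

\begin{rmk} The use of a subgroup of type $A_1$ in Lemma 1.10 was suggested by the parity obstruction for non-special orbits in the theory of wave-front sets; see \cite{JLS}.
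\end{rmk}

\subsection*{1.12} We return to arbitrary $\kk,P,Q$. Let $\tG$ be an affine algebraic group with identity component $G$, and let $D$ be a component of $\tG$. Put $\tL=N_{\tG}P\cap N_{\tG}L$ and define $\tM$ similarly. Now let $c$ be an $L$-conjugacy class in $\tL\cap D$ and $d$ an $M$-conjugacy class in $\tM\cap D$. Define $X(c,d)$, $N(c,d)$ and defects as in 1.4. Writing $g=g_sg_u$ for the Jordan decomposition, we assume:

(a) $g_u\in Z_L(g_s)^0$ for $g\in c$, and $g_u\in Z_M(g_s)^0$ for $g\in d$.

This is automatic unless $p>0$ divides the order of $D$ in $\tG/G$ \cite[\S9]{St}. We call $c$ \emph{special} if the class of $g_u$ in $Z_L(g_s)^0$ is special. When that class is a Dynkin class, we denote its invariant $\epsilon$ by $\epsilon(c)$.

Let $s\in\tL\cap\tM$ be semisimple. Then $G_s=Z_G(s)^0$ is reductive. The group $P_s=P\cap G_s$ is parabolic in it, with Levi subgroup $L_s=Z_L(s)^0$ and unipotent radical $Z_{U_P}(s)$ \cite[\S1]{L2}. The same holds for $Q$. A \emph{reduction} of $(c,d)$ consists of such an $s$ and unipotent classes $c'\subset L_s$, $d'\subset M_s$ with $sc'\subset c$ and $sd'\subset d$. It gives a variety $X(c',d')\subset G_s$ of the kind studied in 1.4; that variety does not depend on the choice of Levi subgroups.

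Put $H_P=Z(L)^0U_P$, $H_Q=Z(M)^0U_Q$ and $X'(c,d)=cH_P\cap dH_Q$. Let $S_L$ be the identity component of the centralizer of $\tL\cap D$ in $Z(L)^0$. Define $S_M$ similarly and put $S=(S_L\cap S_M)^0$. For $t\in S_L$, the set $ct$ is a class satisfying (a). It has the same $z$ and $\epsilon$ as $c$, and it is special if $c$ is.

The generalized Steinberg varieties for the relative position of $(P,Q)$ are
\begin{align*}
\cz(c,d)&=\{(hPh^{-1},hQh^{-1},hgh^{-1});\ h\in G,\ g\in X(c,d)\},\\
\cz'(c,d)&=\{(hPh^{-1},hQh^{-1},hgh^{-1});\ h\in G,\ g\in X'(c,d)\}.
\end{align*}

\begin{th13} (1) The defects of $X(c,d)$ are exactly the defects of the varieties $X(c',d')$ given by the reductions of $(c,d)$.

(2) $X'(c,d)$ is a finite union of sets $X(ct,dt')S$ with $t\in S_L$, $t'\in S_M$. Each multiplication map $X(ct,dt')\times S\to X'(c,d)$ has finite fibres.
\end{th13}

Let $\tilde A=N_{\tG}P\cap N_{\tG}Q$. Its identity component is $P\cap Q$. A semisimple element that normalizes a connected group normalizes one of its maximal tori \cite[7.5]{St}. So each semisimple element of $\tilde A$ is $(P\cap Q)$-conjugate to an element of $\tL\cap\tM$. The same argument in $N_{\tG}P$ shows that the semisimple parts of the elements of $cU_P$ lie in one $G$-class $C$.

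These elements have the same characteristic polynomial in a faithful representation. Hence $g\mapsto g_s$ is a morphism $X(c,d)\to C\cap\tilde A$. For $s\in C\cap\tilde A$ we have
$$(1-\Ad s)\fg\cap\mathrm{Lie}\,\tilde A=(1-\Ad s)\,\mathrm{Lie}\,\tilde A.$$
So the $(P\cap Q)$-classes in $C\cap\tilde A$ are open and closed.

Fix $s\in C\cap\tL\cap\tM$. A unipotent element $u$ commuting with $s$ and normalizing $P$ lies in $Z_{\tL}(s)Z_{U_P}(s)$. If $\bar u$ is its first factor, then $su\in cU_P$ if and only if $s\bar u\in c$. By 1.12(a) such elements $\bar u$ lie in $L_s$. They form at most one $Z_L(s)$-orbit, that is, finitely many $L_s$-classes $c'$, all with $z(c')=z(c)$. The same holds for $Q$.

Thus the fibre of $X(c,d)$ over $s$ is the union of the open and closed subsets $sX(c',d')$. The class of $s$ has dimension $\dim(P\cap Q)-\dim(P_s\cap Q_s)$, which equals $N(c,d)-N(c',d')$. By equivariance, (1) follows.

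An element of $\tL\cap D$ acts on $Z(L)^0$ by an automorphism $\tau$ of finite order. Hence $Z(L)^0=S_L\cdot\{\tau(t)t^{-1}\}$. Multiplication by the second factor preserves $c$, so $cH_P=cS_LU_P$. Therefore $X'(c,d)$ is the union of all the $X(ct,dt')$. Moreover $X(ct,dt')t''=X(ctt'',dt't'')$ for $t''\in S$.

Let $r$ be the order of $D$ in $\tG/G$. Choose $t_1,t_2\in T$ that are conjugate, under $L$ and $M$ respectively, to the semisimple parts of the $r$-th powers of elements of $c$ and $d$. If $g\in X(ct,dt')$, then $(g^r)_s$ is $(P\cap Q)$-conjugate to an element of $T$. Projecting to $L$ and to $M$, we see that this element lies in
$$(W_Lt_1)\,t^r\cap(W_Mt_2)\,t'^r.$$
So $t^{-1}t'$ lies in a fixed finite set, and the pairs $(t,t')$ that occur lie in finitely many cosets of the diagonal copy of $S$. Taking $r$-th powers also shows that $ct=c$ for only finitely many $t\in S_L$. This gives the finiteness of the fibres. \qed

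\begin{th14} Let $c,d$ satisfy 1.12(a), and put
$$\beta=\dim G-\tfrac12(\dim L-\dim c)-\tfrac12(\dim M-\dim d).$$

(1) If $c$ and $d$ are special, then every irreducible component of $\cz(c,d)$ has dimension $\beta$, and every irreducible component of $\cz'(c,d)$ has dimension $\beta+\dim S$.

(2) Let $c,d$ be arbitrary, and assume that $p$ is $0$ or good for the groups $Z_L(g_s)^0$, $g\in c$, and $Z_M(g_s)^0$, $g\in d$. Then
$$\dim\cz(c,d)=\beta-\min\delta(\lambda,\nu),\qquad\dim\cz'(c,d)=\beta+\dim S-\min\delta(\lambda,\nu).$$
The minima run over the admissible pairs, given by Proposition 1.6(2), of all reductions of $(c,d)$, respectively of all $(ct,dt')$ with $t\in S_L$, $t'\in S_M$. The variety is empty exactly when there is no such pair. No component has dimension more than $\frac12(\epsilon(c)+\epsilon(d))$ below $\beta$, respectively $\beta+\dim S$.
\end{th14}

The two varieties map equivariantly onto the $G$-orbit of $(P,Q)$, with fibres $X(c,d)$ and $X'(c,d)$. We have $\dim G-\dim(P\cap Q)+N(c,d)=\beta$. For $\cz(c,d)$, combine Lemma 1.13(1) with Proposition 1.7 in case (1), and with Proposition 1.6 in case (2).

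By Lemma 1.13(2), $X'(c,d)$ is a finite union of irreducible constructible sets $\Gamma S$, where $\Gamma$ runs over the components of the relevant $X(ct,dt')$, and $\dim\Gamma S=\dim\Gamma+\dim S$. This gives the assertions for $\cz'(c,d)$. \qed

\medskip

We now specialize to the setting of \cite{H}. There $G$ is semisimple and simply connected, $\tG=G\rtimes\langle\sigma\rangle$ for a diagram automorphism $\sigma$, and $D=G\sigma$. Let $J$ be a $\sigma$-stable set of simple roots, $P=P_J$ and $L=L_J$. For a minimal representative $w$ of a double coset in $W_J\backslash W/W_J$, take $Q={}^wP_J$ and $d={}^wc$.

The variety $\cz_{J,c}$ of \cite{H} is the union over $w$ of the $\cz(c,{}^wc)$, and $\cz'_{J,c;w}=\cz'(c,{}^wc)$. The variety $\Lambda_{J,c}$ consists of the quadruples $(P',P'',kU_{P'},g)$ with $(P',P'',g)\in\cz_{J,c}$, $k\in G$, ${}^kP'=P''$ and $k^{-1}gk\in gU_{P'}$.

\begin{th15} Let $c$ be special.

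(1) $\cz_{J,c}$ has pure dimension $\dim G-\dim L_J+\dim c$. If $\sigma=1$ and $c$ is unipotent, it has $\dim\mathrm{End}_W(\mathrm{Ind}_{W_J}^W\rho_c)$ components.

(2) If $\cz'_{J,c;w}$ is nonempty, it has pure dimension
\begin{multline*}
\dim G-\dim L_J+\dim c+\dim Z(L_J)^\sigma\\
-\dim\Bigl(\frac{\Ad(w)Z(L_J)^0}{Z(L_J)^0\cap\Ad(w)Z(L_J)^0}\Bigr)^\sigma.
\end{multline*}

(3) $\Lambda_{J,c}$ has pure dimension $\dim G$.
\end{th15}

Part (1) follows from Theorem 1.14(1), Proposition 1.7 and Mackey's formula.

If $\cz'_{J,c;w}\ne\emptyset$, then $\sigma(w)=w$, and $S$ is the identity component of $(Z(L_J)^0\cap\Ad(w)Z(L_J)^0)^\sigma$. For an automorphism of finite order, the dimension of the fixed points is additive in exact sequences of diagonalizable groups. So the last two terms in (2) add up to $\dim S$, and (2) follows from Theorem 1.14(1).

Locally over $G/P_J\times G/P_J$, the projection $\Lambda_{J,c}\to\cz_{J,c}$ is a base change of the map $L_J\times c\to c\times c$, $(l,x)\mapsto(x,lxl^{-1})$. This map is equivariant for $L_J\times L_J$, which is transitive on the target. So it is flat, with fibres of pure dimension $\dim L_J-\dim c$. Hence (1) implies (3). \qed

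\begin{rmk} (1) The numbers in parts (1) and (2) are the upper bounds of \cite[Corollary 1.14]{H}. That result refines \cite[Proposition 4.2]{L2} and builds on \cite{HL}. In \cite[Proposition 1.12]{H}, equidimensionality is obtained over each $G$-stable piece when $c$ is replaced by a whole Steinberg fibre. Part (3) gives it, over the union of the pieces, for a single special class. For connected groups and two parabolic subgroups, Douglass and R\"ohrle \cite{DR} analysed in detail the cases where $c,d$ are both trivial or both regular.

(2) Specialness cannot be dropped from Theorem 1.14(1), even when $d={}^wc$. Let $G=\mathrm{Spin}_9(\C)$. Let $P,Q$ be the stabilizers of isotropic planes $F,F'$ with $F'\subset F^\perp$ and $F\cap F'=0$. Let $c$ be trivial in the factor $A_1$ of $L$ and of type $(2,2,1)$ in the factor $B_2$. In $\fg=\Lambda^2\C^9$, the variety $X(c,{}^wc)$ consists of the elements of $\Lambda^2(F\oplus F')$ with nonzero components in both $\Lambda^2F$ and $\Lambda^2F'$. Hence $\dim\cz(c,{}^wc)=24$, while $\beta=26$.

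(3) We have not treated classes that violate 1.12(a). In bad characteristic, we have not treated unipotent classes that are not Dynkin classes. In these two cases the results above do not improve the estimates of \cite{L2} and \cite{H}.
\end{rmk}

\begin{thebibliography}{dCM}

\bibitem[BV]{BV} D.~Barbasch and D.~Vogan, \emph{Primitive ideals and orbital integrals in complex classical groups}, Math. Ann. 259 (1982); \emph{Primitive ideals and orbital integrals in complex exceptional groups}, J. Algebra 80 (1983).

\bibitem[BB]{BB} W.~Borho and J.-L.~Brylinski, \emph{Differential operators on homogeneous spaces III}, Invent. Math. 80 (1985).

\bibitem[BM]{BM} W.~Borho and R.~MacPherson, \emph{Partial resolutions of nilpotent varieties}, Ast\'erisque 101--102 (1983).

\bibitem[Ca]{Ca} R.~W.~Carter, \emph{Finite groups of Lie type}, Wiley, 1985.

\bibitem[CG]{CG} N.~Chriss and V.~Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

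\bibitem[CP]{CP} M.~C.~Clarke and A.~Premet, \emph{The Hesselink stratification of nullcones and base change}, Invent. Math. 191 (2013); arXiv:1108.5889.

\bibitem[CM]{CM} D.~Collingwood and W.~McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem[dCM]{dCM} M.~A.~de Cataldo and L.~Migliorini, \emph{The hard Lefschetz theorem and the topology of semismall maps}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002).

\bibitem[DLP]{DLP} C.~De Concini, G.~Lusztig and C.~Procesi, \emph{Homology of the zero-set of a nilpotent vector field on a flag manifold}, J. Amer. Math. Soc. 1 (1988).

\bibitem[DR]{DR} J.~M.~Douglass and G.~R\"ohrle, \emph{The geometry of generalized Steinberg varieties}, Adv. Math. 187 (2004).

\bibitem[H]{H} X.~He, \emph{$G$-stable pieces and Lusztig's dimension estimates}, arXiv preprint, August 2007.

\bibitem[HL]{HL} X.~He and G.~Lusztig, \emph{Singular supports for character sheaves on a group compactification}, Geom. Funct. Anal. 17 (2008).

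\bibitem[JLS]{JLS} D.~Jiang, B.~Liu and G.~Savin, \emph{Raising nilpotent orbits in wave-front sets}, Represent. Theory 20 (2016).

\bibitem[KS1]{KS1} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[KS2]{KS2} M.~Kashiwara and P.~Schapira, \emph{Microlocal Euler classes and Hochschild homology}, J. Inst. Math. Jussieu 13 (2014); arXiv:1203.4869.

\bibitem[Ke]{Ke} G.~Kempken, \emph{Induced conjugacy classes in classical Lie algebras}, Abh. Math. Sem. Univ. Hamburg 53 (1983).

\bibitem[LiW]{LiW} W.-W.~Li, \emph{On the regularity of $D$-modules generated by relative characters}, arXiv:1905.08135.

\bibitem[LiY]{LiY} Y.~Li, \emph{Spaltenstein varieties of pure dimension}, arXiv:1901.00385.

\bibitem[L1]{L1} G.~Lusztig, \emph{Intersection cohomology complexes on a reductive group}, Invent. Math. 75 (1984).

\bibitem[L2]{L2} G.~Lusztig, \emph{Character sheaves on disconnected groups I}, Represent. Theory 7 (2003).

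\bibitem[Sp1]{Sp1} N.~Spaltenstein, \emph{Classes unipotentes et sous-groupes de Borel}, Lecture Notes in Math. 946, Springer, 1982.

\bibitem[Sp2]{Sp2} N.~Spaltenstein, \emph{A property of special representations of Weyl groups}, J. Reine Angew. Math. 343 (1983).

\bibitem[St]{St} R.~Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80 (1968).

\bibitem[WW]{WW} X.~Wen and Y.~Wen, \emph{Spaltenstein varieties associated with pseudo-polarizations}, arXiv:2602.08637.

\end{thebibliography}

\end{document}
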